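\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OJ}{\Omega^{\mathcal J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fil}{\mathrm{Fil}}
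\newcommand{\ku}{\mathrm{ku}}
\newcommand{\Flet}[1]{\mathrm{Log}^{\mathrm{fl\acute{e}t}}_{#1/}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Line}{Line}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\colim}{colim}

\title{Log \'Etale Rigidity without Charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove log \'etale rigidity for all connective formally log \'etale algebras over a connective log ring spectrum, with no hypothesis of charts, flatness or finiteness. The integral algebras among them form an ordinary category, which we describe by Kato's lifting property for graded log rings. Without integrality no such description exists. We extend the algebraic classification to non-connective log ring spectra, where it covers extensions with flat charts, and we prove a spectral form of Kato's chart criterion.
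\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \'etale algebras over a commutative ring are insensitive to nilpotent elements. Lurie's \'etale rigidity \cite[Theorem 7.5.0.6]{HA} says that they are equally insensitive to higher homotopy groups: the \'etale algebras over an $\Einf$-ring $R$ are classified by those over $\pi_0R$. This turns a problem about structured ring spectra into one of commutative algebra, but only in the absence of ramification.

Kato's logarithmic geometry \cite{Kat89} treats tamely ramified maps as if they were \'etale. It was brought to ring spectra by Rognes \cite{Rog09}, Sagave--Schlichtkrull \cite{SS12} and Sagave \cite{Sag14}. Lundemo developed the deformation theory of the resulting log ring spectra and proved the following.

\begin{theorem}[{\cite[Theorems 1.3 and 8.15]{Lun23}}]\label{thm:lundemo}
Let $(R,P)$ be a connective pre-log ring spectrum. Base change along $(R,P)\to(\pi_0R,P)$ is an equivalence between the categories of algebras that are charted log \'etale at $P$.
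\end{theorem}

Here a log ring spectrum under $(R,P)$ is \emph{charted log \'etale at $P$} if it is the logification of a pre-log algebra $(A,Q)$ such that
\begin{equation}\label{eq:charted}
R\otimes_{\Sph^{\mathcal J}[P]}\Sph^{\mathcal J}[Q]\to A\ \text{ is \'etale}\qquad\text{and}\qquad A\otimes(Q^\gp/P^\gp)\simeq0.
\end{equation}
This differs from Lurie's theorem in three ways, each pointed out in \cite{Lun23}. It requires a chart, its target category is not algebraic, and it applies only to connective ring spectra. We address these in turn.

\subsection{Rigidity without charts}
The intrinsic notion is that of a \emph{formally log \'etale} map, one whose log cotangent complex vanishes. As in \cite[Section 8]{Lun23}, a pre-log ring spectrum $(A,M)$ is \emph{connective} if $A$ is connective and $M$ lies in non-negative degrees. Let $\Flet{(R,P)}$ be the $\infty$-category of connective formally log \'etale $(R,P)$-algebras. This category is invariant under each single step of the Postnikov tower of $R$ by \cite[Theorem 1.18]{Lun23}. Whether one can pass to the limit is left open there, and is regarded as doubtful even under finiteness hypotheses. It is always possible.

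\begin{theorem}\label{thm:A}
For every connective pre-log ring spectrum $(R,P)$, base change is an equivalence
\[\Flet{(R,P)}\xrightarrow{\ \simeq\ }\Flet{(\pi_0R,P)}.\]
\end{theorem}

\subsection{An algebraic classification}
We call a log ring spectrum $(A,M)$ \emph{integral} if $M\to M^\gp$ is an inclusion of path components. This is the analog of the usual standing hypothesis of log geometry. It holds for the standard log structures on $\ku_p$ and on the Adams summand $\ell_p$.

Let $\cG$ be the ordinary category of integral graded log rings. Its objects are graded-commutative rings with a log structure given by a cancellative graded monoid (Definition \ref{def:graded}). Let $\cG^+\subset\cG$ consist of the objects whose ring lies in degree zero and whose monoid lies in non-negative degrees. An algebra is \emph{$0$-\'etale} in $\cG$, or in $\cG^+$, if it has unique lifts along the strict square-zero extensions in that category. This is Kato's lifting property, with no finiteness condition.

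\begin{theorem}\label{thm:B}
Let $(R,P)$ be a connective pre-log ring spectrum. The functor
\[(A,M)\longmapsto(\pi_0A,\pi_{0,*}M)\]
is an equivalence from the $\infty$-category of integral objects of $\Flet{(R,P)}$ to the ordinary category of $0$-\'etale $(\pi_0R,\pi_{0,*}P)$-algebras in $\cG^+$.
\end{theorem}

The base need not be integral. If $P$ lies in degree zero, the target is the classical category of integral, formally log \'etale algebras (Remark \ref{rem:degreezero}).

\subsection{Non-connective ring spectra}
For $X=(R,P)$ write $\pi_*X=(\pi_*R,\pi_{0,*}P)$. A map in $\cG$ is \emph{derived log \'etale} if its log cotangent complex vanishes. This holds for every map that \'etale locally has a flat chart of Kato's type, a purely algebraic condition stated in Proposition \ref{prop:flatchart}.

\begin{theorem}\label{thm:C}
Let $X$ be an integral log ring spectrum, not necessarily connective. Then $\pi_*$ is an equivalence from the $\infty$-category of integral $X$-algebras $Y$ with $\pi_*Y$ derived log \'etale over $\pi_*X$ to the ordinary category of derived log \'etale $\pi_*X$-algebras. Every such $Y$ is formally log \'etale, and
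\[\Map_X(Y,Z)\simeq\Hom_{\pi_*X}(\pi_*Y,\pi_*Z)\]
for every integral $X$-algebra $Z$.
\end{theorem}

For trivial log structures, this contains the $\Einf$-cases of Lurie's theorem and of its graded extension by Hesselholt--Pstr\k{a}gowski \cite[Theorem 1.10]{HP23}.

\subsection{The example of the Adams summand}
Theorem \ref{thm:lundemo} determines $\ell_p\to\ku_p$ from the non-discrete ring spectrum $\ZZ_p\otimes_{\ell_p}\ku_p$ and a map of graded $\Einf$-spaces. Theorem \ref{thm:B} determines it, and also constructs it, from the map
\[(\ZZ_p,\ \ZZ_p^\times\times v_1^{\NN})\to(\ZZ_p,\ \ZZ_p^\times\times u^{\NN}),\qquad v_1\mapsto u^{p-1},\]
of ordinary graded log rings. Corollary \ref{cor:roots} adjoins tame roots of even degree over any integral log ring spectrum.

\subsection{Charts}
It is left open in \cite[Remarks 8.10 and 8.12]{Lun23} whether Kato's chart criterion \cite[Theorem 3.5]{Kat89} and the chart extension lemma \cite[Lemma 2.8]{Niz08} have spectral analogs. We prove the following, where $\overline M=M/M^\times$.

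\begin{theorem}\label{thm:D}
Let $(R,P)$ be a connective pre-log ring spectrum with $\pi_0P$ finitely generated. Let $(A,M)$ be a connective integral $(R,P)$-algebra such that $\overline M$ is finitely generated and $\pi_0A$ is finitely presented over $\pi_0R$. Then $(A,M)$ is formally log \'etale if and only if there is an \'etale cover $\{A\to A_i\}$ such that the logification of each $(A_i,M)$ is charted log \'etale at $P$.
\end{theorem}

\subsection{The remaining hypotheses}
Theorem \ref{thm:A} is false for non-connective algebras (Example \ref{ex:KU}). Without integrality, $\Flet{(R,P)}$ need not be an $n$-category for any $n$ (Example \ref{ex:nonintegral}). In Theorem \ref{thm:C}, ``derived log \'etale'' cannot be weakened to ``$0$-\'etale'' (Example \ref{ex:blowup}), although every $0$-\'etale algebra has a universal realization (Proposition \ref{prop:universal}). We do not treat $\mathbb E_k$-rings for finite $k$.

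\subsection{Methods and earlier work}
We prove Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} by studying the truncation $(A,M)\mapsto(\pi_0A,M)$ instead of base change. Truncation is fully faithful on formally log \'etale algebras by \cite[Corollary 8.4]{Lun23}, but it does not preserve them. The main step, Theorem \ref{thm:core}, determines its essential image. Given a candidate truncation, we build the Postnikov tower of an algebra by killing the log cotangent complex one homotopy group at a time.

This use of square-zero extensions is modeled on Lurie's deformation theory \cite[Sections 7.4 and 7.5]{HA}, and we claim no novelty for it in the absence of log structures. We control the monoids by adapting the Deligne--Faltings description of log structures \cite{BV12}. Deforming a ring spectrum to its homotopy groups is the method of \cite{PVK22} and \cite{HP23}. The proof of Theorem \ref{thm:D} follows Kato's.

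Among recent results, Zhang \cite[Proposition 4.3]{Zha26} proves invariance of log \'etale algebras under a square-zero extension of ungraded log $\Einf$-rings. Without log structures, Liang \cite[Theorem 6.20]{Lia26} proves rigidity for flat algebras with vanishing cotangent complex in tensor categories with a $t$-structure, and Li \cite{Li26} treats $\pi_*$-\'etale $\mathbb E_k$-algebras. The classification of idempotent quotients by Hebestreit--Scholze \cite{HS24} is a precedent for dropping flatness. Other approaches to adjoining roots are in \cite{Law20} and \cite{ABM23}.

\subsection{Outline}
Sections \ref{sec:log} and \ref{sec:cotangent} set up log rings and their deformation theory, in spectra and in filtered spectra at once. Theorems \ref{thm:A}, \ref{thm:B}, \ref{thm:C} and \ref{thm:D} are proved in Sections \ref{sec:rigidity}, \ref{sec:graded}, \ref{sec:nonconnective} and \ref{sec:charts}, respectively.

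\section{Logarithmic ring spectra}\label{sec:log}

\subsection{Conventions}
Let $\cC$ be either the $\infty$-category $\Sp$ of spectra or the $\infty$-category $\Fil$ of filtered spectra $\cdots\to F^{n+1}\to F^n\to\cdots$ under Day convolution. The second case is used only for Theorem \ref{thm:C}.

We give $\Fil$ the $t$-structure in which $F$ is connective if each $F^n$ is $n$-connective. Truncations are formed termwise, and the homotopy objects are $\pi_kF=\bigoplus_n\pi_{n+k}(F^n)$. The heart is the category of graded abelian groups with the Koszul sign rule. In both cases, connective objects are closed under tensor products and Postnikov towers converge.

A \emph{ring} is an $\Einf$-algebra in $\cC$, and a \emph{monoid} is an $\Einf$-space. We identify grouplike monoids with connective spectra and call them \emph{groups}. For a map of monoids $F\to M$, we write $M/F$ for the pushout along $F\to *$. If $F$ is a group, this is the space of homotopy orbits. The \emph{characteristic} of $M$ is $\overline M=M/M^\times$.

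\subsection{Log rings}
Let $\Gamma=QS^0$. Its canonical map to the Picard space of $\Sph$ is written $\gamma\mapsto S^\gamma$, and $\deg\gamma\in\ZZ$ is the dimension of $S^\gamma$. In $\Fil$, we let $S^\gamma$ denote this sphere placed in filtrations $\le\deg\gamma$. It is invertible and connective.

A \emph{graded monoid} is a monoid $M$ over $\Gamma$. Its Thom ring is $\one[M]=\colim_MS^\gamma$. The functor $\one[-]$ has a right adjoint $\OJ$, and the fiber of $\OJ(A)$ over $\gamma$ is $\Map(S^\gamma,A)$. For $\cC=\Sp$, this is the adjunction $(\Sph^{\mathcal J}[-],\OJ)$ used in \cite{Lun23}; see \cite[Theorem 1.7]{SS12} and \cite[Section 2 and Appendix A]{RSS25}. We put $G(A)=\OJ(A)^\times$.

A \emph{pre-log ring} $(A,M)$ is a ring $A$ with a map of monoids $\alpha\colon M\to\OJ(A)$. It is a \emph{log ring} if $\alpha^{-1}G(A)\to G(A)$ is an equivalence. The \emph{logification} $(A,M)^a$ has as monoid the pushout $M^a$ of $M\leftarrow\alpha^{-1}G(A)\to G(A)$. A map of log rings $(A,M)\to(B,N)$ is \emph{strict} if $(B,M)^a\simeq(B,N)$. For a pre-log ring $X$, an \emph{$X$-algebra} is a log ring under $X$.

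A pre-log ring $(A,M)$ is \emph{connective} if $A$ is connective and, in the case $\cC=\Sp$, either $M$ lies in degrees $\ge0$ or $A=0$. The exception is made because the zero ring has units in all degrees. All other connective ring spectra have units only in degree zero, so logification preserves connectivity.

\subsection{The Deligne--Faltings description}
Let $\Line(A)$ be the group of $A$-modules equivalent to some $A\otimes S^\gamma$. Let $\Div(A)$ be the monoid of pairs $(L,L\to A)$ with $L\in\Line(A)$. Its units are the pairs for which $L\to A$ is an equivalence, and they form a contractible component, denoted by $1$. We have natural equivalences
\[\OJ(A)\simeq\Div(A)\times_{\Line(A)}\Gamma,\qquad G(A)\simeq\fib(\Gamma\to\Line(A)).\]
Since $\Gamma\to\Line(A)$ is surjective on components, $\Div(A)\simeq\OJ(A)/G(A)$.

\begin{lemma}\label{lem:DF}
\begin{enumerate}
\item The functor $(A,M)\mapsto(A,\overline M\to\Div(A))$ is an equivalence from log rings to pairs $(A,\delta\colon K\to\Div(A))$ with $\delta^{-1}(1)$ contractible. The inverse is given by $M=K\times_{\Div(A)}\OJ(A)\simeq K\times_{\Line(A)}\Gamma$.
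\item For a pre-log ring $(R,P)$ and a log ring $(B,N)$,
\[\Map((R,P),(B,N))\simeq\Map(R,B)\times_{\Map(P,\Div(B))}\Map(P,\overline N).\]
\item Logification is left adjoint to the inclusion of log rings, and the characteristic of $M^a$ is $M/\alpha^{-1}G(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Homotopy orbits give an equivalence from $G(A)$-spaces over $\OJ(A)$ to spaces over $\Div(A)$, with inverse given by pullback. So for a monoid $M$ under $G(A)$ and over $\OJ(A)$, and a monoid $K$ over $\Div(A)$, the natural maps
\[M\to M/G(A)\times_{\Div(A)}\OJ(A),\qquad (K\times_{\Div(A)}\OJ(A))/G(A)\to K\]
are equivalences. The log condition corresponds to the contractibility of $\delta^{-1}(1)$. This proves (1). Part (2) follows from $N\simeq\overline N\times_{\Div(B)}\OJ(B)$.

For (3), put $F=\alpha^{-1}G(A)$. Then $M^a/G(A)\simeq M/F$. The complement of $F$ in $M$ is an ideal, so the preimage of $1$ in $M/F$ is $F/F\simeq*$. Hence $M^a$ is log. Given a log ring $(B,N)$ and a map $A\to B$, any map $M\to\overline N$ over $\Div(B)$ sends $F$ into a contractible submonoid. It therefore factors uniquely through $M/F$. The same holds for $M^a$ and $G(A)$, and (2) gives the adjunction.
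\end{proof}

Call a ring map $A\to B$ \emph{local} if $\OJ(A)\to\OJ(B)$ sends non-units to non-units. By Lemma \ref{lem:DF}(3), a map of log rings that is an equivalence on characteristics is strict, and the converse holds when the ring map is local. A ring map with a retraction is local. A map of connective rings that is surjective on $\pi_0$ with nilpotent kernel is local, and it is surjective on $\pi_0G$.

\begin{lemma}\label{lem:gluing}
Let $(A_i,M_i)$ be a cospan or a tower of log rings in which every map is an equivalence on characteristics and a surjection on $\pi_0G$. Then its limit has underlying ring $A=\lim A_i$, and the projections are equivalences on characteristics.
\end{lemma}

\begin{proof}
We have $G(A)\simeq\lim G(A_i)$ in connective spectra. By the surjectivity hypothesis and the Mayer--Vietoris or Milnor sequence, this is also a limit in spectra. Since $\Line(-)$ is the cofiber of $G(-)\to\Gamma$, we get $\Line(A)\simeq\lim\Line(A_i)$. The fibers $\Map(S^\gamma,-)$ of $\Div\to\Line$ preserve limits, so $\Div(A)\simeq\lim\Div(A_i)$.

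The common characteristic $K$ thus maps to $\Div(A)$, and the preimage of $1$ is still contractible. The resulting log ring is the limit by Lemma \ref{lem:DF}(2).
\end{proof}

\subsection{Integrality}
A monoid $Q$ is \emph{integral} if every translation $Q\to Q$ is an inclusion of components. A log ring is integral if its monoid is.

\begin{lemma}\label{lem:integral}
A monoid $Q$ is integral if and only if $Q\to Q^\gp$ is an inclusion of components, if and only if $\overline Q$ is discrete and cancellative. In that case $Q/F$ is discrete and cancellative for every submonoid $F$ that is a union of components. In particular, if $Q$ is integral then so is $(A,Q)^a$.
\end{lemma}

\begin{proof}
Suppose that $Q$ is integral, with identity component $Q_e$. Every component is a torsor under the group $Q_e$, so $Q/Q_e$ is the discrete cancellative monoid $\pi_0Q$. Group completion preserves pushouts, so $Q^\gp/Q_e\simeq(\pi_0Q)^\gp$. Hence $Q\to Q^\gp$ is pulled back from the injection $\pi_0Q\to(\pi_0Q)^\gp$.

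Moreover, $Q/F\simeq\pi_0Q/\pi_0F$ is the quotient of the cancellative monoid $\pi_0Q[(\pi_0F)^{-1}]$ by a free action of $(\pi_0F)^\gp$. It is therefore discrete and cancellative. This applies in particular to $F=Q^\times$.

Conversely, a submonoid of a group that is a union of components is integral. If $\overline Q$ is discrete and cancellative, then every translation of $Q$ is pulled back from an injective translation of $\overline Q$, so $Q$ is integral. The last assertion follows from Lemma \ref{lem:DF}(3).
\end{proof}

\section{The log cotangent complex}\label{sec:cotangent}

\subsection{Recollections}\label{subsec:recollections}
A ring map $\widetilde B\to B$ is a \emph{square-zero extension} by a $B$-module $J$ if $\widetilde B$ is the pullback of a derivation $B\to B\oplus J[1]$ along the trivial one. We use three facts about connective rings in $\cC$.
\begin{enumerate}
\item[(a)] The maps $\tau_{\le n+1}B\to\tau_{\le n}B$ are square-zero extensions. So are the surjections of discrete rings whose kernel has square zero \cite[7.4.1.26--7.4.1.28]{HA}.
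\item[(b)] If $f\colon A\to B$ has $m$-connective cofiber, with $m\ge0$, then the map $B\otimes_A\cofib(f)\to\LL_{B/A}$ induced by the universal derivation has $2m$-connective fiber \cite[Theorems 7.4.3.1 and 7.4.3.12]{HA}. In particular, $\LL_{B/A}$ is $m$-connective.
\item[(c)] If $A\to B$ is an isomorphism on $\pi_0$, then a connective $A$-module $L$ is $m$-connective if and only if $B\otimes_AL$ is. Indeed, base change preserves the lowest homotopy object.
\end{enumerate}

\subsection{Log derivations}
For a log ring $Y=(A,M)$ and an $A$-module $J$, let $Y\oplus J=(A\oplus J,M)^a$. This is an augmented $Y$-algebra with characteristic $\overline M$. The augmentation splits $G(A\oplus J)$ as $G(A)\times(1+J)$, so the monoid of $Y\oplus J$ is $M\times(1+J)$.

As a space, $1+J$ is naturally $\Map(\one,J)$. A product-preserving functor from an additive $\infty$-category to spaces lifts uniquely to monoids \cite[Corollary 2.5]{GGN15}. Hence $1+J\simeq\Map(\one,J)$ as groups.

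Let $X=(R,P)\to Y$ be a map from a pre-log ring. A lift to $Y\oplus J$ consists of a derivation of $R$, a map of monoids $P\to1+J$, and an identification of the two resulting derivations of $\one[P]$. By the Yoneda lemma, the functor $J\mapsto\Map_{/Y}(X,Y\oplus J)$ is therefore corepresented by the pushout of $A$-modules
\begin{equation}\label{eq:pushout}
A\otimes_R\LL_R\longleftarrow A\otimes_{\one[P]}\LL_{\one[P]}\longrightarrow A\otimes P^\gp.
\end{equation}
Let $\LL_{Y/X}$ be the cofiber of the map from this pushout to the corresponding one for the identity of $Y$. For every map of $X$-algebras $Y\to Z=(B,N)$ and every $B$-module $J$, we obtain
\begin{equation}\label{eq:corep}
\Map_{X//Z}(Y,Z\oplus J)\simeq\Map_A(\LL_{Y/X},J).
\end{equation}
Here we use that $Y\oplus J\simeq Y\times_Z(Z\oplus J)$, as one sees on rings and on monoids.

For $\cC=\Sp$, the module $\LL_{Y/X}$ is the log topological Andr\'e--Quillen homology of \cite{Rog09,Sag14}. It agrees with the log cotangent complex of \cite{Lun23} by \cite[Lemma 7.3]{Lun23}. We call $Y$ \emph{formally log \'etale} over $X$ if $\LL_{Y/X}\simeq0$. The following properties are known for $\cC=\Sp$.

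\begin{lemma}\label{lem:cotangent}
\begin{enumerate}
\item The module $\LL_{Y/X}$ is compatible with base change in $X$. For $X\to Y\to Z$ there is a cofiber sequence $B\otimes_A\LL_{Y/X}\to\LL_{Z/X}\to\LL_{Z/Y}$.
\item If $Y=(A,Q)^a$ for a map of pre-log rings $X=(R,P)\to(A,Q)$, there is a cofiber sequence
\[A\otimes(Q^\gp/P^\gp)\to\LL_{Y/X}\to\LL_{A/R\otimes_{\one[P]}\one[Q]}.\]
In particular, $\LL_{Y/X}\simeq\LL_{A/R}$ for a strict map.
\item If $X$ and $Y$ are connective, then so is $\LL_{Y/X}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:corep}. By Lemma \ref{lem:DF}(3), we may compute \eqref{eq:pushout} for $Y$ using $(A,Q)$. Thus $\LL_{Y/X}$ is the pushout of
\[\LL_{A/R}\longleftarrow A\otimes_{\one[Q]}\LL_{\one[Q]/\one[P]}\longrightarrow A\otimes(Q^\gp/P^\gp).\]
The cofiber of the left-hand map is the last term in (2), which proves (2). For (3), we may assume that $A\neq0$ and take $Q=M$. Then $\one[P]$ and $\one[Q]$ are connective, so all three terms are connective by \ref{subsec:recollections}(b).
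\end{proof}

\subsection{Strict square-zero extensions}
A \emph{strict square-zero extension} is a strict map whose ring map is a square-zero extension. The next lemma contains the part of \cite[Theorem 1.16 and Lemma 8.1]{Lun23} that we need, in a form that also applies to $\Fil$.

\begin{lemma}\label{lem:sqzero}
Let $Z=(B,N)$ be a connective $X$-algebra and $J$ a connective $B$-module.
\begin{enumerate}
\item For a map $\eta\colon\LL_{Z/X}\to J[1]$, let $Z^\eta$ be the pullback of $Z\xrightarrow{\eta}Z\oplus J[1]\xleftarrow{0}Z$. Then $Z^\eta$ is a connective $X$-algebra and a strict square-zero extension of $Z$ by $J$. The space of $X$-algebra sections of $Z^\eta\to Z$ is the space of nullhomotopies of $\eta$.
\item Let $\widetilde Z\to Z$ be a strict square-zero extension of $X$-algebras by $J$, and let $Y=(A,M)$ be an $X$-algebra. Suppose that $\Map_A(\LL_{Y/X},J[1])$ is contractible for every map $Y\to Z$. Then $\Map_X(Y,\widetilde Z)\to\Map_X(Y,Z)$ is an equivalence.
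\end{enumerate}
\end{lemma}

\begin{proof}
In (1), both maps to $Z\oplus J[1]$ are sections of the projection. So they are equivalences on characteristics and isomorphisms on $\pi_0$ of rings. Now apply Lemma \ref{lem:gluing} and \eqref{eq:corep}.

For (2), write $\widetilde B\simeq B\times_{B\oplus J[1]}B$. Give each term of this square the logification of the monoid of $\widetilde Z$. All the ring maps are local, so the resulting square of $X$-algebras is cartesian by Lemma \ref{lem:gluing}. Hence $\widetilde Z\to Z$ is a pullback of the zero section $Z\to Z\oplus J[1]$. The projection $\Map_X(Y,Z\oplus J[1])\to\Map_X(Y,Z)$ has contractible fibers by \eqref{eq:corep}. So the zero section induces an equivalence on $\Map_X(Y,-)$, and so does its pullback.
\end{proof}

\section{Log \'etale rigidity}\label{sec:rigidity}

In this section, all pre-log rings are connective. For $Y=(A,M)$, put $t_nY=(\tau_{\le n}A,M)^a$. Call a log ring \emph{ring-discrete} if its ring is discrete; this imposes no condition on its monoid. By Lemma \ref{lem:DF}, the functor $t_0$ is left adjoint to the inclusion of ring-discrete log rings. In particular, ring-discrete $X$-algebras are the same as ring-discrete $t_0X$-algebras.

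\begin{lemma}\label{lem:zeroetale}
For a ring-discrete $X$-algebra $T$, the following are equivalent.
\begin{enumerate}
\item The module $\LL_{T/X}$ is $2$-connective.
\item For every strict square-zero extension $\widetilde Z\to Z$ of ring-discrete $X$-algebras, $\Map_X(T,\widetilde Z)\to\Map_X(T,Z)$ is an equivalence.
\item Every strict square-zero extension $\widetilde T\to T$ of ring-discrete $X$-algebras has a contractible space of sections.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:sqzero}(2) shows that (1) implies (2), and (3) is a special case of (2). Assume (3), and let $J$ be a discrete module. By Lemma \ref{lem:sqzero}(1), every map $\LL_{T/X}\to J[1]$ has a contractible space of nullhomotopies. So $\Map(\LL_{T/X},J[1])$ is contractible. Since $\LL_{T/X}$ is connective, taking $J=\pi_0\LL_{T/X}$ and then $J=\pi_1\LL_{T/X}$ gives (1).
\end{proof}

Let $\mathcal E(X)$ be the $\infty$-category of ring-discrete $X$-algebras that satisfy these conditions. By (2), it depends only on $t_0X$.

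\begin{theorem}\label{thm:core}
The functor $t_0$ is an equivalence $\Flet{X}\to\mathcal E(X)$. Moreover, for $Y\in\Flet{X}$ and every connective $X$-algebra $Z$,
\begin{equation}\label{eq:maps}
\Map_X(Y,Z)\simeq\Map_X(t_0Y,t_0Z).
\end{equation}
\end{theorem}

The main point is essential surjectivity, which rests on the following inductive step.

\begin{lemma}\label{lem:step}
Let $n\ge0$, and let $Y_n=(A_n,M_n)$ be an $X$-algebra such that $A_n$ is $n$-truncated and $\LL_{Y_n/X}$ is $(n+2)$-connective. Then there is a strict map of $X$-algebras $Y_{n+1}\to Y_n$ such that $A_{n+1}$ is $(n+1)$-truncated, $\tau_{\le n}A_{n+1}\simeq A_n$, and $\LL_{Y_{n+1}/X}$ is $(n+3)$-connective.
\end{lemma}

\begin{proof}
Put $J=(\pi_{n+2}\LL_{Y_n/X})[n+1]$, and let $\eta\colon\LL_{Y_n/X}\to J[1]$ be the truncation map. Its fiber is $(n+3)$-connective. Define $Y_{n+1}=Y_n^\eta$. The fiber of $A_{n+1}\to A_n$ is $J$, so only the assertion about the cotangent complex needs proof.

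The pullback square defining $Y_{n+1}$ exhibits $\eta$ as a derivation relative to $Y_{n+1}$. Thus $\eta$ factors as
\[\LL_{Y_n/X}\xrightarrow{\ \theta\ }\LL_{Y_n/Y_{n+1}}\simeq\LL_{A_n/A_{n+1}}\xrightarrow{\ \eta'\ }J[1],\]
where the equivalence comes from strictness. The universal derivation induces a map of $A_{n+1}$-modules
\[\partial\colon J[1]\simeq\cofib(A_{n+1}\to A_n)\to A_n\otimes_{A_{n+1}}J[1]\to\LL_{A_n/A_{n+1}}.\]
The first arrow has fiber $J\otimes_{A_{n+1}}J[1]$, which is $(2n+3)$-connective. The second has $(2n+4)$-connective fiber by \ref{subsec:recollections}(b). Hence $\cofib(\partial)$ is $(2n+4)$-connective, and in particular $(n+4)$-connective.

By construction, $A_{n+1}$ is the fiber of the map $A_n\to J[1]$ underlying the derivation $\eta'$. This says that $\eta'\partial$ is an equivalence. Therefore $\fib(\eta')\simeq\cofib(\partial)$ is $(n+4)$-connective. The fiber sequence
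\[\fib(\theta)\to\fib(\eta)\to\fib(\eta')\]
now shows that $\fib(\theta)$ is $(n+3)$-connective. By Lemma \ref{lem:cotangent}(1), we have $\fib(\theta)\simeq A_n\otimes_{A_{n+1}}\LL_{Y_{n+1}/X}$. We conclude by Lemma \ref{lem:cotangent}(3) and \ref{subsec:recollections}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Let $Y=(A,M)$ be formally log \'etale. Then $\LL_{t_0Y/X}\simeq\LL_{t_0Y/Y}\simeq\LL_{\pi_0A/A}$, which is $2$-connective by \ref{subsec:recollections}(b). So $t_0Y$ lies in $\mathcal E(X)$.

For any connective $Z$, Lemma \ref{lem:gluing} gives $Z\simeq\lim t_nZ$, and the maps in this tower are strict square-zero extensions. Lemma \ref{lem:sqzero}(2) then gives $\Map_X(Y,Z)\simeq\Map_X(Y,t_0Z)$. This is \eqref{eq:maps}, so $t_0$ is fully faithful.

Now let $T\in\mathcal E(X)$. Starting from $Y_0=T$, Lemma \ref{lem:step} produces a tower of $X$-algebras $Y_n$. Let $Y=(A,M)$ be its limit. By Lemma \ref{lem:gluing}, we have $A=\lim A_n$, and each map $Y\to Y_n$ is strict. Thus $Y$ is connective, $\tau_{\le n}A\simeq A_n$, and $t_0Y\simeq T$. In the cofiber sequence
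\[A_n\otimes_A\LL_{Y/X}\to\LL_{Y_n/X}\to\LL_{A_n/A},\]
the last two terms are $(n+2)$-connective. So the first is $(n+1)$-connective, and hence so is $\LL_{Y/X}$ by \ref{subsec:recollections}(c). This holds for all $n$, so $\LL_{Y/X}\simeq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $X=(R,P)$. We prove the statement for any map $X\to X'$ with $t_0X\simeq t_0X'$. Pushouts of log rings are logifications of the pushouts of rings and of monoids, so base change preserves connectivity. It preserves formal log \'etaleness by Lemma \ref{lem:cotangent}(1). Since $t_0$ is a left adjoint, $t_0(Y\otimes_XX')\simeq t_0Y$ naturally in $Y$. So base change commutes with the equivalences of Theorem \ref{thm:core} to $\mathcal E(X)\simeq\mathcal E(X')$.
\end{proof}

\begin{example}\label{ex:KU}
With trivial log structures, the localization $\ku\to\mathrm{KU}$ is formally log \'etale and $\ZZ\otimes_{\ku}\mathrm{KU}\simeq0$. So base change does not distinguish $\mathrm{KU}$ from the zero algebra, and Theorem \ref{thm:A} fails for non-connective algebras.
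\end{example}

\section{Graded log rings}\label{sec:graded}

\subsection{Graded signed monoids}
The truncation $\tau_{\le1}\Gamma$ is the Picard groupoid with $\pi_0=\ZZ$, $\pi_1=\{\pm1\}$ and symmetry $(-1)^{de}$. Graded monoids are the commutative algebras in $\mathrm{Fun}(\Gamma,\mathcal S)$ under Day convolution, where $\mathcal S$ denotes spaces. Hence those with discrete fibers over $\Gamma$ are the commutative algebras in $\mathrm{Fun}(\tau_{\le1}\Gamma,\mathrm{Set})$.

These are the \emph{graded signed monoids} of \cite[Definition 4.15]{SS12}. Explicitly, they are $\ZZ$-graded sets with an action of $\{\pm1\}$ and an equivariant, unital, associative product such that $xy=(-1)^{|x||y|}yx$. Taking components of fibers gives a left adjoint $M\mapsto\pi_{0,*}M$ to their inclusion among all graded monoids.

\begin{definition}\label{def:graded}
A \emph{graded pre-log ring} is a graded-commutative ring $A$ with a map from a graded signed monoid $M$ to the homogeneous elements of $A$. It is \emph{log} if the preimage of the homogeneous units maps bijectively onto them, and \emph{integral} if $M$ is cancellative.

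Let $\cG$ be the category of integral graded log rings. Let $\cG^+$ be the full subcategory consisting of the zero ring and the objects with $A$ in degree zero and $M$ in degrees $\ge0$. A map in $\cG$ is a \emph{strict square-zero extension} if it is surjective on rings, its kernel has square zero, and it is bijective on monoids modulo units.
\end{definition}

Put $\cG_\Sp=\cG^+$ and $\cG_\Fil=\cG$. For a connective pre-log ring $X=(R,P)$ in $\cC$, let $hX$ be the graded pre-log ring $(\pi_0R,\pi_{0,*}P)$.

\begin{proposition}\label{prop:ordinary}
\begin{enumerate}
\item The functor $h$ is an equivalence from connective, integral, ring-discrete log rings in $\cC$ to $\cG_\cC$. It preserves and reflects strict square-zero extensions.
\item For such a log ring $T$ and any connective pre-log ring $X$, we have $\Map(X,T)\simeq\Hom(hX,hT)$.
\item For every connective log ring $Y$, the map $hY\to ht_0Y$ is an isomorphism.
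\end{enumerate}
\end{proposition}

\begin{proof}
The zero ring is terminal on both sides, so we may disregard it. Let $T=(A,M)$ be connective, integral and ring-discrete. Then $\Line(A)$ is $1$-truncated and $\overline M$ is discrete. By Lemma \ref{lem:DF}(1), the fibers of $M\to\Gamma$ are fibers of $\overline M\to\Line(A)$, so they are discrete.

The fibers $\Map(S^\gamma,A)$ of $\OJ(A)$ are also discrete: in all degrees if $\cC=\Fil$, and in degrees $\ge0$ if $\cC=\Sp$. They are the homogeneous parts of the graded ring $\pi_0A$. Only these degrees are relevant for connective pre-log rings. So (2) follows from the universal properties of $\pi_0$ and $\pi_{0,*}$.

For a monoid with discrete fibers, the log condition can be checked on fibers. So can integrality, since each translation covers a self-equivalence of $\Gamma$. Thus the essential image of $h$ in (1) is $\cG_\cC$, and $h$ is fully faithful by (2). The characteristic of $T$ is $\pi_{0,*}M$ modulo units. Together with \ref{subsec:recollections}(a), this gives the assertion about extensions.

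For (3), let $Y=(A,M)$. The monoids of $Y$ and $t_0Y$ are principal bundles over $\overline M$ with groups $G(A)$ and $G(\pi_0A)$. So each fiber of the map between them is equivalent to $\Map(\one,\tau_{\ge1}A)$, which is connected.
\end{proof}

We prove Theorem \ref{thm:B} for both choices of $\cC$.

\begin{theorem}\label{thm:algebraic}
Let $X$ be a connective pre-log ring in $\cC$. Then $h$ is an equivalence from the integral objects of $\Flet{X}$ to the $0$-\'etale $hX$-algebras in $\cG_\cC$. For such an object $Y$ and every connective integral $X$-algebra $Z$, we have $\Map_X(Y,Z)\simeq\Hom_{hX}(hY,hZ)$.
\end{theorem}

\begin{proof}
The functor $t_0$ does not change characteristics. By Lemma \ref{lem:integral} and Theorem \ref{thm:core}, it therefore identifies the integral objects of $\Flet{X}$ with the integral objects of $\mathcal E(X)$. By Proposition \ref{prop:ordinary}, the connective integral ring-discrete $X$-algebras are the $hX$-algebras in $\cG_\cC$.

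For such an algebra $T$, condition (2) of Lemma \ref{lem:zeroetale} implies that $hT$ is $0$-\'etale. Conversely, if $hT$ is $0$-\'etale then condition (3) of that lemma holds, because a strict square-zero extension of $T$ has the same characteristic and is again integral. This gives the equivalence, which is $h$ by Proposition \ref{prop:ordinary}(3). The last assertion follows from \eqref{eq:maps}.
\end{proof}

\begin{remark}\label{rem:degreezero}
Suppose that $\cC=\Sp$ and that $P$ lies in degree zero. Then every non-zero $0$-\'etale algebra $T=(A,M)$ in $\cG^+$ lies in degree zero as well. Otherwise the degrees of $M$ generate $c\ZZ$ for some $c>0$, and $m\mapsto(m,1+\frac{\deg m}{c}\epsilon)$ defines a non-trivial section of the strict extension $(A[\epsilon],M\times(1+A\epsilon))\to T$. Thus Theorem \ref{thm:B} gives exactly the classical integral, formally log \'etale algebras.

For example, let $\pi_0R=\ZZ_p$ and let $P$ be the free $\Einf$-space on the element $p$. Then the ring of integers in any finite tame extension of $\mathbb Q_p$ has a unique integral, connective, formally log \'etale lift. No strictness of $p$ is required. The lift is not asserted to be flat or to survive $K(1)$-localization, so there is no conflict with Devalapurkar's theorem \cite{Dev20} on roots of unity.
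\end{remark}

\begin{example}\label{ex:nonintegral}
Let $R\ne0$ be a connective $\Einf$-ring with the trivial log structure, and let $K$ be any space. Let $M_K=\{1\}\sqcup K\sqcup\{0\}$ be the commutative monoid, placed in degree zero, in which the product of any two non-identity elements is $0$. It has an absorbing element, so its classifying space is contractible and $M_K^\gp\simeq*$. By Lemma \ref{lem:cotangent}(2), the algebra $Y_K=(R[M_K],M_K)^a$ is formally log \'etale over $R$.

Only $1$ becomes a unit in $R[M_K]$, so $Y_K$ has characteristic $M_K$. Each point of $K$ gives a map $Y_*\to Y_K$, and the composite
\[K\to\Map_R(Y_*,Y_K)\to M_K\]
with evaluation on characteristics is the inclusion of $K$. So the mapping spaces of $\Flet{R}$ can have non-zero homotopy groups in every degree.
\end{example}

\section{Non-connective log ring spectra}\label{sec:nonconnective}

\subsection{The Whitehead filtration}
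The symmetric monoidal functor $\colim\colon\Fil_{\ge0}\to\Sp$ has the right adjoint $\nu B=(\tau_{\ge n}B)_n$, and $\pi_0\nu B=\pi_*B$. Since $\colim$ carries $\one[M]$ to $\Sph^{\mathcal J}[M]$, passing to right adjoints gives $\OJ(\nu B)\simeq\OJ(B)$.

Every pre-log ring spectrum $X=(R,P)$ thus gives a \emph{connective} pre-log ring $\nu X=(\nu R,P)$ in $\Fil$, with $h\nu X=\pi_*X$. On log rings, $\nu$ preserves characteristics and has the left adjoint $(\cA,M)\mapsto(\colim\cA,M)^a$.

\begin{proposition}\label{prop:universal}
Let $X$ be any pre-log ring spectrum, and let $T$ be a $0$-\'etale $\pi_*X$-algebra in $\cG$. There are an integral, formally log \'etale $X$-algebra $Y_T$ and a map $T\to\pi_*Y_T$ that induces
\[\Map_X(Y_T,Z)\simeq\Hom_{\pi_*X}(T,\pi_*Z)\]
for every integral $X$-algebra $Z$.
\end{proposition}

\begin{proof}
Theorem \ref{thm:algebraic} gives an integral $\cY=(\cA,M)$ in $\Flet{\nu X}$ with $h\cY\cong T$. Put $Y_T=(\colim\cA,M)^a$. It is integral by Lemma \ref{lem:integral}, and
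\[\Map_X(Y_T,Z)\simeq\Map_{\nu X}(\cY,\nu Z)\simeq\Hom_{\pi_*X}(T,\pi_*Z).\]
This equivalence is induced by applying $h$ to the unit $\cY\to\nu Y_T$.

For any module $J$, the algebra $Y_T\oplus J$ is integral, and $\pi_*(Y_T\oplus J)\to\pi_*Y_T$ is a strict square-zero extension in $\cG$. Since $T$ is $0$-\'etale, the map $\Map_X(Y_T,Y_T\oplus J)\to\Map_X(Y_T,Y_T)$ is an equivalence. By \eqref{eq:corep}, we have $\LL_{Y_T/X}\simeq0$.
\end{proof}

\begin{definition}
A map $S\to T$ in $\cG$ is \emph{derived log \'etale} if $\LL_{T/S}\simeq0$, where $S$ and $T$ are regarded as ring-discrete log rings in $\Fil$ by Proposition \ref{prop:ordinary}.
\end{definition}

Derived log \'etale maps are $0$-\'etale by Lemma \ref{lem:zeroetale}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $X=(R,P)$ and $S=t_0\nu X$. Since $X$ is integral, $S$ corresponds to $\pi_*X\in\cG$. Let $T$ be derived log \'etale over $S$, and let $\cY=(\cA,M)$ be as in the proof of Proposition \ref{prop:universal}. We first show that $T\to\pi_*Y_T$ is an isomorphism.

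Both $\cY\otimes_{\nu X}S$ and $T$ are formally log \'etale $S$-algebras with truncation $T$. They are equivalent by Theorem \ref{thm:core}, so $\cA\otimes_{\nu R}\pi_0\nu R$ is discrete. The fiber of $\nu R\to\pi_0\nu R$ is the free module $\nu R$ with its filtration shifted by one step. Hence the $n$th term of this tensor product is $\cofib(\cA^{n+1}\to\cA^n)$, and this spectrum has homotopy only in degree $n$.

It follows that the cofiber of $\cA^n\to\colim\cA$ has homotopy only in degrees $<n$. As $\cA^n$ is $n$-connective, $\cA^n\simeq\tau_{\ge n}\colim\cA$. Thus $\cY\simeq\nu Y_T$, and $T\cong\pi_*Y_T$. This proves essential surjectivity.

Now let $Y$ be an integral $X$-algebra for which $T=\pi_*Y$ is derived log \'etale. The identity of $T$ gives a map $Y_T\to Y$ that is an isomorphism on $\pi_*$. It is therefore an equivalence on rings and on characteristics, and hence an equivalence by Lemma \ref{lem:DF}. The remaining assertions follow from Proposition \ref{prop:universal}.
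\end{proof}

\subsection{Flat charts}
For a graded signed monoid $Q$, let $\ZZ[Q]$ be its graded monoid ring with the two sign actions identified. A graded $P$-set is \emph{free} if it is a disjoint union of shifts of $P$. Condition (1) below corresponds to Kato's integral morphisms \cite[(4.1)]{Kat89}.

\begin{proposition}\label{prop:flatchart}
Let $S=(R,P)\in\cG$. Let $(R,P)\to(A,Q)$ be a map of graded pre-log rings such that $Q$ is cancellative and $P\to Q$ is injective. Suppose that
\begin{enumerate}
\item $Q$ is a filtered colimit of free graded $P$-sets;
\item the cokernel $C$ of $(P/\pm1)^\gp\to(Q/\pm1)^\gp$ is torsion, and the orders of its elements are invertible in $A$;
\item the map $R'=R\otimes_{\ZZ[P]}\ZZ[Q]\to A$ and the multiplication $A\otimes_{R'}A\to A$ are flat, as is the case if $R'\to A$ is \'etale.
\end{enumerate}
Then $(A,Q)^a$ is derived log \'etale over $S$. The same holds for any $S$-algebra in $\cG$ that takes this form after a faithfully flat \'etale extension of its ring.
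\end{proposition}

\begin{proof}
Regard $P$ and $Q$ as integral graded monoids with discrete fibers. Then $(A,Q)^a$ is integral by Lemma \ref{lem:integral}, and it is the ordinary logification by Proposition \ref{prop:ordinary}(2). We show that the outer terms in Lemma \ref{lem:cotangent}(2) vanish.

The map $P\to Q$ is an inclusion of components, and hence so is $P^\gp\to Q^\gp$. The spectrum $Q^\gp/P^\gp$ is therefore the discrete group $C$, and $A\otimes C\simeq0$ by (2).

By (1), the $R$-module $R\otimes_{\one[P]}\one[Q]$ is a filtered colimit of sums of modules $R\otimes S^\gamma$. So it is discrete and equal to $R'$. By (3), the derived tensor product $D=A\otimes_{R'}A$ is discrete and $A\otimes_DA\simeq A$. Base change gives $\LL_{A/D}\simeq0$, and transitivity gives $\LL_{A/R'}[1]\simeq\LL_{A/D}$. This proves the first assertion.

The same argument shows that an \'etale map has vanishing cotangent complex. The last assertion then follows from Lemma \ref{lem:cotangent} and faithful flatness.
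\end{proof}

\begin{corollary}\label{cor:roots}
Let $X=(R,P)$ be an integral log ring spectrum. Let $n\ge1$ be invertible in $\pi_0R$, let $e$ be even, and let $x\in\pi_{0,ne}P$. There is an essentially unique integral $X$-algebra $Y$ such that $\pi_*Y$ is the ring
\[\pi_*R[y]/(y^n-\alpha(x)),\qquad |y|=e,\]
with the log structure generated by $\pi_{0,*}P$ and $y$ subject to $y^n=x$. It is formally log \'etale. For every integral $X$-algebra $Z=(B,N)$, the space $\Map_X(Y,Z)$ is the discrete set of $n$th roots of $x$ in $\pi_{0,e}N$.
\end{corollary}

\begin{proof}
The monoid $Q=\coprod_{0\le i<n}(\pi_{0,*}P)\,y^i$ with $y^n=x$ is cancellative and free over $\pi_{0,*}P$, and $C\cong\ZZ/n$. Apply Proposition \ref{prop:flatchart} and Theorem \ref{thm:C}.
\end{proof}

\begin{example}
Let $p$ be odd. The underlying $\Einf$-spaces of Sagave's pre-log structures $\langle v_1\rangle_*$ on $\ell_p$ and $\langle u\rangle_*$ on $\ku_p$ are unions of components of groups; see \cite[Construction 4.2]{Sag14} and \cite[Remark 5.3]{Lun23}. So their logifications are integral, with characteristic $\NN$. Corollary \ref{cor:roots} identifies $\ku_p$ with the $(p-1)$st root of $v_1$. Its space of endomorphisms as a log algebra over $\ell_p$ is the discrete group $\mu_{p-1}(\ZZ_p)$.
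\end{example}

\begin{example}\label{ex:blowup}
The following is the familiar failure of flatness for log blow-ups; compare \cite[Example 4.9]{BLPO23}. Let $k$ be a field and $X=(k,P)^a$, where $P=\NN^2$ lies in degree zero and both generators map to $0$. Let $Q=\NN^2$ have generators $x$ and $t$, and send the generators of $P$ to $x$ and $xt$. By Lemma \ref{lem:cotangent}(2), the algebra $Y=(k\otimes_{\Sph[P]}\Sph[Q],Q)^a$ is integral and formally log \'etale. Its ring is the Koszul complex of $(x,xt)$ over $k[x,t]$, which has $\pi_0\cong\pi_1\cong k[t]$.

By Theorem \ref{thm:B}, the algebra $T=hY$ is $0$-\'etale in $\cG^+$. It is also $0$-\'etale in $\cG$, since $X$ and $T$ lie in degree zero. An integral, formally log \'etale $X$-algebra $Y'$ with $\pi_*Y'\cong T$ would be connective and ring-discrete. Theorem \ref{thm:B} would then give $Y'\simeq Y$, which is impossible.
\end{example}

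\section{Charted log \'etale morphisms}\label{sec:charts}

We return to $\cC=\Sp$ and write $X=(R,P)$ and $Y=(A,M)$. Group completions are written additively.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Suppose that such a cover exists. Each $Y_i=(A_i,M)^a$ is formally log \'etale over $X$ by \eqref{eq:charted} and Lemma \ref{lem:cotangent}(2). Since $A_i\otimes_A\LL_{Y/X}\simeq\LL_{Y_i/X}$, faithful flatness gives $\LL_{Y/X}\simeq0$.

Conversely, suppose that $Y$ is formally log \'etale, and let $\mathfrak p$ be a prime of $\pi_0A$ with residue field $k$. It suffices to find a chart on an \'etale neighborhood of $\mathfrak p$. The hypotheses on $Y$ are preserved when we pass to such a neighborhood.

\emph{Step 1: the relative characteristic is finite.} Invert in $A$ the finitely many generators of $\overline M$ that become units in $k$. We may then assume that every non-unit of $\pi_{0,*}M$ maps to zero in $k$. After this, $\overline M$ does not change on smaller neighborhoods of $\mathfrak p$.

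Let $C$ be the cokernel of $\pi_0P^\gp\to\overline M{}^\gp$. It is a finitely generated abelian group. Let $(k,N)\in\cG^+$ be the logification of $(k,\pi_{0,*}M)$. Every homomorphism $\varphi\colon C\to k$ defines a map of $hX$-algebras
\[hY\to(k[\epsilon],N\times(1+k\epsilon)),\qquad a\mapsto\bar a,\quad m\mapsto(m,1+\varphi(m)\epsilon).\]
This is compatible with the structure maps, because for each $m$ either $\varphi(m)=0$ or $m$ maps to zero in $k$. All these maps lift the same map $hY\to(k,N)$. As $hY$ is $0$-\'etale by Theorem \ref{thm:B}, we get $\Hom(C,k)=0$. Hence $C$ is finite, of order $n$ invertible in $k$.

\emph{Step 2: construction of the chart.} Choose $m_1,\dots,m_r\in\pi_0M^\gp$ whose images generate $C$. Then $nm_i=p_i+u_i$, where $p_i$ comes from $\pi_0P^\gp$ and $u_i$ comes from a unit of $\pi_0A$. On an \'etale neighborhood of $\mathfrak p$, the integer $n$ is invertible and these units have $n$th roots. After changing each $m_i$ by such a root, we may assume that $nm_i=p_i$.

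Let $E$ be the pushout of connective spectra
\[P^\gp\xleftarrow{\ (p_i)\ }\Sph^{\oplus r}\xrightarrow{\ n\ }\Sph^{\oplus r}.\]
The classes $m_i$ and a choice of homotopies $nm_i\simeq p_i$ give a map $E\to M^\gp$ under $P^\gp$. The induced map $\pi_0E\to\overline M{}^\gp$ is surjective. Put $Q=E\times_{M^\gp}M$, so that we have maps of graded monoids $P\to Q\to M$.

Since $M$ is integral, $Q$ is the union of the components of $E$ that lie over $\overline M\subset\overline M{}^\gp$. Hence $Q^\gp\simeq E$. The preimage of $G(A)$ in $Q$ is the group $F=\fib(E\to\overline M{}^\gp)$, and $Q/F\simeq\overline M$. By Lemma \ref{lem:DF}, we get $(A,Q)^a\simeq Y$.

\emph{Step 3: the chart is log \'etale.} We have $Q^\gp/P^\gp\simeq(\Sph/n)^{\oplus r}$, so $A\otimes(Q^\gp/P^\gp)\simeq0$. The ring $R'=R\otimes_{\Sph^{\mathcal J}[P]}\Sph^{\mathcal J}[Q]$ is connective, and Lemma \ref{lem:cotangent}(2) gives $\LL_{A/R'}\simeq0$.

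The monoid $\pi_0Q$ is finitely generated, because $\overline M$ and the subgroup $\pi_0F\subset\pi_0E$ are. Its generators of degree zero generate $\pi_0R'$ as a $\pi_0R$-algebra. Since $\pi_0A$ is finitely presented over $\pi_0R$, it is then finitely presented over $\pi_0R'$. A map of connective $\Einf$-rings that is finitely presented on $\pi_0$ and has vanishing cotangent complex is \'etale \cite[Lemma B.1.3.3]{SAG}. Thus $(A,Q)$ satisfies \eqref{eq:charted}.
\end{proof}

\end{document}
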